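\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\len}{\mathcal{H}^1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\title{No Krasnoselskii Number for Open Sets in $\mathbb{R}^2$\\ or for Closed Sets in $\mathbb{R}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A family of sets has Krasnoselskii number $m$ if $m$ is the least integer with the following property: whenever every $m$ points of a set in the family are visible from a common point, so is every finite subset. Keller and Perles proved, by transfinite induction, that the family of all planar sets has no such number. They asked whether the counterexamples can be topologically well behaved, for instance Borel.

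We show that the counterexamples can be open. For every $k\ge2$ we construct a Cantor set of arbitrarily small length whose complement in an open disc has every $k$ points, but not every $k+1$ points, visible from a common point. In $\R^3$ we construct closed semialgebraic sets with the same property. Finally, we prove that the family of semialgebraic sets in the plane does have a Krasnoselskii number, and that it equals $8$. Together with earlier results, this settles the problem for open sets, for closed sets and for semialgebraic sets in every dimension $d\ge2$.
\end{abstract}

\section{Introduction}

\begin{definition}
Let $S\subset\R^d$. Two points $x,z\in S$ ``see'' each other if $[x,z]\subset S$. A ``viewer'' of $X\subset S$ is a point of $S$ that sees every point of $X$. The set $S$ is ``starshaped'' if it has a viewer, ``$k$-starlike'' if each of its subsets of size at most $k$ has a viewer, and ``finitely starlike'' if it is $k$-starlike for all $k$.

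The ``Krasnoselskii number'' of a family of sets is the least $k$, if there is one, such that all $k$-starlike members of the family are finitely starlike.
\end{definition}

The terminology comes from a classical consequence of Helly's theorem~\cite{Kra}.

\begin{theorem}[Krasnoselskii]
A non-empty compact $(d+1)$-starlike set in $\R^d$ is starshaped.
\end{theorem}

Without compactness the conclusion has to be weakened: a disc with its center removed is finitely starlike but not starshaped. The following problem was posed in~\cite{Pet}; see also~\cite[Chapter~E1]{CFG}.

\begin{question}[Peterson]
Does the family of all subsets of $\R^d$ have a Krasnoselskii number?
\end{question}

Positive answers are known under topological assumptions. The number is $3$ for closed planar sets, and $4$ or $5$ for certain other planar families; see Breen~\cite{Br82,Br88,Br89} and the account in~\cite{KP}. Breen~\cite{Br88} also gave an $F_\sigma$ set showing that a number for all planar sets would have to be at least $9$. The general question was answered by Keller and Perles~\cite{KP}.

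\begin{theorem}[Keller and Perles]\label{thm:KP}
For each $k\ge2$, some subset of $\R^2$ is $(2k+3)$-starlike but not $(2k+4)$-starlike.
\end{theorem}

Their sets are obtained from a well ordering of the continuum. They left open whether any topological restriction, such as being Borel, can be imposed on them.

\medskip
Our first result is that the sets can be taken bounded and open, and that every threshold $k\ge 2$ occurs. Let $D$ denote the open unit disc and $\len$ the one-dimensional Hausdorff measure.

\begin{theorem}\label{thm:open}
For every $k\ge2$ and $\varepsilon>0$ there is a Cantor set $F\subset D$ with $\len(F)<\varepsilon$ such that $D\setminus F$ is $k$-starlike but not $(k+1)$-starlike.
\end{theorem}

The set $F$ is built from an explicit series. Its length cannot be reduced to zero. Indeed, if $\len(F)=0$, then almost every line through any given point of $D\setminus F$ misses $F$, and so $D\setminus F$ is finitely starlike.

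Closed planar sets cannot serve as counterexamples. In space they can, and very simple ones suffice. Recall that a set is \emph{semialgebraic} if it is a finite Boolean combination of sets defined by polynomial inequalities.

\begin{theorem}\label{thm:closed}
For every $k\ge2$ there is a continuous semialgebraic function $f:\R^2\to\R$ whose epigraph $\{(p,t):t\ge f(p)\}$ is $k$-starlike but not $(k+1)$-starlike. A set with the same property can also be obtained by deleting one point from a compact semialgebraic topological ball in $\R^3$.
\end{theorem}

It is then natural to look for semialgebraic counterexamples in the plane. We show that they exist exactly up to $k=7$.

\begin{theorem}\label{thm:eight}
Every $8$-starlike semialgebraic set in $\R^2$ is finitely starlike. There is a finite Boolean combination of half-planes that is $7$-starlike but not $8$-starlike.
\end{theorem}

If $C$ is a non-empty convex set, then $S\times C$ is $k$-starlike if and only if $S$ is. Multiplying by cubes therefore carries the counterexamples to all higher dimensions, and the Krasnoselskii numbers are as follows.

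\begin{center}
\begin{tabular}{l|l|l}
Family & $d=2$ & $d\ge3$\\ \hline
compact sets & $3$ \ \cite{Kra} & $d+1$ \ \cite{Kra}\\
closed sets & $3$ \ (Breen) & none (Theorem~\ref{thm:closed})\\
semialgebraic sets & $8$ \ (Theorem~\ref{thm:eight}) & none (Theorem~\ref{thm:closed})\\
open sets & none (Theorem~\ref{thm:open}) & none (Theorem~\ref{thm:open})
\end{tabular}
\end{center}

Three ideas in the proofs come from earlier work. The series behind Theorem~\ref{thm:open} is a variant of Sawyer's universal function~\cite{Saw} (see also~\cite{Wis}), and belongs to the same circle of ideas as Falconer's sets with prescribed projections~\cite{Fal}. The example in Theorem~\ref{thm:eight} uses a line with finitely many holes, a finite relative of the ``shutters'' of~\cite{KP}. The upper bound in that theorem starts, as Krasnoselskii's proof does, by intersecting half-planes attached to boundary points.

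\medskip
Theorems~\ref{thm:open}, \ref{thm:closed} and~\ref{thm:eight} are proved in Sections~\ref{sec:open}, \ref{sec:closed} and~\ref{sec:eight}, respectively. Section~\ref{sec:problems} lists two open problems.

\section{Proof of Theorem~\ref{thm:open}}\label{sec:open}

We prove more, namely that the pattern of common visibility can be prescribed almost arbitrarily. The proof has three parts. We first encode the pattern by lines. We then construct a set that is opaque from one point and transparent from all others. Finally, we place small copies of this set in the disc.

\subsection{Reduction to realizing a pattern}

\begin{definition}
A \emph{pattern} is a family $\A$ of subsets of $\{1,\dots,n\}$, $n\ge3$, that is closed under taking subsets and contains all pairs. A set $S$ \emph{realizes} $\A$ if there are distinct points $y_1,\dots,y_n\in S$ such that a finite set $X\subset S$ has a viewer if and only if $\{i:y_i\in X\}\in\A$.
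\end{definition}

A set that realizes the pattern of all proper subsets of $\{1,\dots,k+1\}$ is $k$-starlike but not $(k+1)$-starlike. Hence Theorem~\ref{thm:open} follows from the next statement.

\begin{proposition}\label{prop:pattern}
For every pattern $\A$ and every $\varepsilon>0$ there is a Cantor set $F\subset D$ with $\len(F)<\varepsilon$ such that $D\setminus F$ realizes $\A$.
\end{proposition}

\begin{lemma}\label{lem:lines}
Let $\A$ be a pattern, and let $Y=\{y_1,\dots,y_n\}$ be a set of $n$ points in $D$. There are sets $L_1,\dots,L_n$, with $L_i$ a non-empty finite union of lines through $y_i$, such that $\bigcap_{i\in I}L_i$ meets $D\setminus Y$ if $\emptyset\ne I\in\A$, and is empty if $I\notin\A$.
\end{lemma}

\begin{proof}
Go through the non-empty sets $J\in\A$ in some order. For each, choose a point $z_J\in D$, draw the lines $y_iz_J$ for $i\in J$, and label them $J$. Choose $z_J$ off all lines drawn earlier, and off all lines that join a point of $Y$ to another point of $Y$ or to a crossing point of two earlier lines. Then the drawn lines are distinct, and each contains exactly one point of $Y$. Let $L_i$ be the union of those through $y_i$. The first assertion is witnessed by $z_I$.

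Suppose that three drawn lines, through three different points of $Y$, have a common point $w$. Then $w\notin Y$. Let $J$ be the latest of their labels. If only one of the lines has label $J$, then $z_J$ lies on a line joining a point of $Y$ to the earlier crossing point $w$. If exactly two have label $J$, then $z_J=w$ lies on an earlier line. Both possibilities were avoided, so all three labels agree.

Now let $I\notin\A$, so that $|I|\ge3$. A point of $\bigcap_{i\in I}L_i$ would lie on a drawn line through $y_i$ for each $i\in I$. All these lines would have the same label $J$, giving $I\subset J\in\A$, a contradiction.
\end{proof}

\subsection{A screen that is opaque from a single point}

\begin{lemma}\label{lem:screen}
There is a compact set $\Sigma\subset\R^2\setminus\{0\}$, without isolated points and with $\len(\Sigma)<\infty$, such that:
\begin{enumerate}
\item[(a)] every ray from $0$ meets $\Sigma$;
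\item[(b)] for every $x\ne0$, almost every line through $x$ misses $\Sigma\setminus\{x\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c_0=0,c_1,c_2,\dots$ enumerate the rationals. Put $N_0=1$, and let $N_j$ be the least multiple of $N_{j-1}$ with $N_j\ge2^j(2+|c_j|+|c_{j-1}|)N_{j-1}$. Writing $\{\cdot\}$ for the fractional part, define
\[
\psi(t)=\sum_{j\ge1}(c_j-c_{j-1})\frac{\{N_jt\}}{N_j},\qquad 0\le t<1.
\]
The series converges uniformly, so $\psi$ is bounded and right-continuous. Hence the closure $\Gamma$ of its graph is compact and has no isolated points.

For an interval $I=[i/N_m,(i+1)/N_m)\subset[0,1)$, said to be of \emph{level} $m$, let $\Gamma_I$ be the closure of the graph over $I$. The sets $\Gamma_I$ of any one level cover $\Gamma$. On $I$, the sum of the first $m$ terms of $\psi$ is affine with slope $c_m$, and the rest oscillates by at most $\sum_{j>m}2^{-j}/N_{j-1}\le2^{-m}/N_m$. Thus any two points $(t,s),(t',s')\in\Gamma_I$ satisfy
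\begin{equation}\label{eq:thin}
|t-t'|\le\frac1{N_m},\qquad |s-s'-c_m(t-t')|\le\frac{2^{-m}}{N_m}.
\end{equation}
In particular, $\Gamma_I$ has diameter at most $(2+|c_m|)/N_m\le2^{-m}$. Since $|c_m|\le1$ for infinitely many $m$, we get $\len(\Gamma)\le3$.

\begin{claim}\label{cl:null}
Let $h(t,s)$ be a $C^1$ function on an open set $U\subset\R^2$, with $\partial_sh\ne0$ everywhere. Then $h(\Gamma\cap U)$ has measure zero.
\end{claim}

To prove the claim, it suffices to consider a compact set $C\subset\Gamma\cap U$. Let $C'\subset U$ be a compact neighborhood of $C$, let $M=\max_{C'}|\partial_sh|$, and let $g=-\partial_th/\partial_sh$. Given $\eta>0$, take a level $l$ so high that, whenever $I$ has level $l$ and $\Gamma_I$ meets $C$, the set $\conv\Gamma_I$ lies in $C'$ and $g$ oscillates on it by less than $\eta$.

Fix such an $I$. Every open interval contains infinitely many terms $c_m$, so there is $m\ge l$ with $2^{-m}<\eta$ and $|c_m-g|<\eta$ throughout $\conv\Gamma_I$. Let $J\subset I$ have level $m$, and let $(t,s),(t',s')\in\Gamma_J$. By the mean value theorem and~\eqref{eq:thin}, for some $\xi\in\conv\Gamma_I$,
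\[
|h(t,s)-h(t',s')|=|\partial_sh(\xi)|\cdot|s-s'-g(\xi)(t-t')|\le 2M\eta/N_m .
\]
Summing over $J$ shows that $h(\Gamma_I)$ has measure at most $2M\eta/N_l$. Summing over $I$ shows that $h(C)$ has measure at most $2M\eta$. This proves the claim.

\medskip
Set $\Phi(t,s)=e^s(\cos2\pi t,\sin2\pi t)$ and $\Sigma=\Phi(\Gamma)$. As $\Phi$ is a local diffeomorphism, $\Sigma$ is compact, has finite length and has no isolated points. Property (a) is clear.

For (b), let $\ell$ be the line through $0$ and $x$. On $U=\Phi^{-1}(\R^2\setminus\ell)$, let $h(t,s)\in(0,\pi)$ be the angle from $\ell$ to the line through $x$ and $\Phi(t,s)$. As $s$ varies, $\Phi(t,s)$ moves with non-zero speed along a line that does not contain $x$. Hence $\partial_sh\ne0$, and (b) follows from Claim~\ref{cl:null}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:pattern}}

Take $Y$ and $L_1,\dots,L_n$ as in Lemma~\ref{lem:lines}, and let $\delta>0$ be small. Let $W_i$ be the set of points $p\ne y_i$ such that the line $y_ip$ makes an angle of at most $\delta$ with one of the lines of $L_i$. Define
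\[
F_i=\text{the closure of }(y_i+\delta\Sigma)\setminus W_i,\qquad F=F_1\cup\dots\cup F_n,\qquad S=D\setminus F .
\]
For small $\delta$, the set $F$ is a non-empty compact subset of $D\setminus Y$, and $\len(F)\le n\delta\len(\Sigma)<\varepsilon$. It has no isolated points, because $F_i$ is the closure of a relatively open subset of $y_i+\delta\Sigma$. By Lemma~\ref{lem:screen}(b),
\begin{equation}\label{eq:transparent}
\text{if $x\in S$ and $x\ne y_j$, then almost every line through $x$ misses $F_j$.}
\end{equation}
If a connected subset of $F$ contained two points, it would meet an interval of lines through any point $x\in S\setminus Y$ not collinear with them, contrary to~\eqref{eq:transparent}. Thus $F$ is totally disconnected, and so it is a Cantor set.

Let $X\subset S$ be finite, and put $I=\{i:y_i\in X\}$.

\medskip\noindent\emph{Case 1: $I\in\A$.} By Lemma~\ref{lem:lines}, the open set $G=D\cap\bigcap_{i\in I}\operatorname{int}W_i$ is non-empty. For $z\in G$ and $i\in I$, the segment $[y_i,z]$ misses $F_i$. For $x\in X$ and any $j$ with $x\ne y_j$, the segment $[x,z]$ misses $F_j$ for almost every $z$, by~\eqref{eq:transparent}. Hence almost every point of $G$ is a viewer of $X$.

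\medskip\noindent\emph{Case 2: $I\notin\A$.} Let $R=\max_{p\in\Sigma}|p|$. By Lemma~\ref{lem:screen}(a), a point $z$ that sees $y_i$ lies in $W_i$ or within distance $\delta R$ of $y_i$. Either way, $\dist(z,L_i)\le\delta\max(2,R)$. By Lemma~\ref{lem:lines}, the function $\max_{i\in I}\dist(z,L_i)$ has a positive minimum on the closed disc. So if $\delta$ is small enough for each of the finitely many $I\notin\A$, then $X$ has no viewer.

\medskip\noindent This proves the proposition, and with it Theorem~\ref{thm:open}. \qed

\section{Proof of Theorem~\ref{thm:closed}}\label{sec:closed}

Again we realize an arbitrary pattern $\A$. With $Y$ and $L_1,\dots,L_n$ as in Lemma~\ref{lem:lines}, define
\[
f_i(p)=\frac{\dist(p,L_i)}{\sqrt{|p-y_i|}}\quad(p\ne y_i),\qquad f_i(y_i)=0,\qquad f=f_1+\dots+f_n .
\]
Each $f_i$ is semialgebraic, continuous, and locally Lipschitz away from $y_i$. It vanishes exactly on $L_i$, and $f_i(y_i+\lambda v)=\sqrt\lambda\,f_i(y_i+v)$ for $\lambda>0$. Let $S$ be the epigraph of $f$, and put $\hat y_i=(y_i,f(y_i))$.

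\begin{claim}
Let $x\in S$ and $z\in\R^2$. If $x=\hat y_i$ and $z\notin L_i$, then $x$ sees no point of the form $(z,T)$. In all other cases, $x$ sees $(z,T)$ for all large $T$.
\end{claim}

\begin{proof}
The point $x=(p,t)$ sees $(z,T)$ if and only if
\[
T-t\ \ge\ \frac{f(p+\lambda(z-p))-t}{\lambda}\qquad\text{for all }0<\lambda\le1 .
\]
So we must decide whether the quotient is bounded above as $\lambda\to0$. If $t>f(p)$, it is eventually negative. If $t=f(p)$ and $p\notin Y$, it is bounded because $f$ is Lipschitz near $p$. If $x=\hat y_i$, it equals $f_i(z)/\sqrt\lambda+O(1)$, which is bounded above exactly when $z\in L_i$.
\end{proof}

Thus a finite set $X\subset S$ has a viewer if and only if the sets $L_i$ with $\hat y_i\in X$ have a common point. By Lemma~\ref{lem:lines}, $S$ realizes $\A$.

The same is true of $S'=\{(p,t)\in S:|p|\le1\}$, since the common point can be found in $D$. The projective map $(p,t)\mapsto(p,1)/(1+t)$ is injective on the half-space $t\ge0$ and maps segments there onto segments. Hence the image of $S'$, namely
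\[
\bigl\{\lambda\cdot(p,1):\ |p|\le1,\ 0<\lambda\le 1/(1+f(p))\bigr\},
\]
also realizes $\A$. Adding the origin to it gives a compact semialgebraic set homeomorphic to the cone over a closed disc, that is, to a ball. \qed

\section{Proof of Theorem~\ref{thm:eight}}\label{sec:eight}

\subsection{Seven points are not enough}

In this subsection $(x,y)$ are coordinates and $L$ is the $x$-axis. Put
\[
P=\{0,\pm\tfrac12,\pm1\}\times\{0\},\qquad \sigma=([-1,1]\times\{0\})\setminus P,\qquad W=\{y>1+|x|,\ y>4\},
\]
and let $S=\R^2\setminus(W\cup\sigma)$. The slanted sides of $W$ are
\[
A=\{y=1+x,\ y>4\},\qquad B=\{y=1-x,\ y>4\},
\]
and both lie in $S$. The complement of $W$ is the union of the half-planes $y\le1+x$, $y\le1-x$ and $y\le4$. Each of them contains the cone $Q=\{y\le1-|x|\}$. Therefore a segment from a point of $Q$ to a point of $S$ never meets $W$.

\begin{claim}
The eight points $(\pm4,5)$, $(0,0)$, $(\frac12,0)$, $(0,-1)$, $(\frac14,-1)$, $(0,\frac12)$, $(\frac14,\frac12)$ have no viewer.
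\end{claim}

\begin{proof}
A viewer $z$ of the first two points lies in $Q$. The next two points are in different components of $S\cap L$, so $z\notin L$. The last four points lie in $Q$, and two of them are on the other side of $L$ from $z$. The segments from $z$ to these two cross $L$ at distinct points of $Q\cap L=P\cup\sigma$ that are less than $\frac14$ apart. One of the crossing points is therefore in $\sigma$.
\end{proof}

\begin{claim}
Every set $T\subset S$ of at most seven points has a viewer.
\end{claim}

\begin{proof}
\emph{Case 1: $|T\cap L|\le1$.} Every component of $S\cap L$ contains a point of $P$. A point of $P$ whose component contains $T\cap L$ is a viewer.

\medskip\noindent\emph{Case 2: at most one point of $T$ is below $L$.} Take a point of $Q$ above $L$, on the line through that point (if there is one) and the origin.

\medskip\noindent\emph{Case 3: $T$ misses $A$ or $B$.} By symmetry, say $T\cap A=\emptyset$. We check that $z=(-1-\varepsilon,\varepsilon^2)$ is a viewer for small $\varepsilon>0$. Its segments to the points of $T$ below $L$ cross $L$ to the left of $(-1,0)$. Its segments to points in the half-planes $y\le1-x$ and $y\le4$ miss $W$. Any other point $u\in T$ satisfies $y<1+x$. The segment from $u$ to $(-1,0)$ then misses the closure of $W$, and hence so does $[u,z]$.

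\medskip\noindent\emph{Case 4: none of the above.} Now at most three points of $T$ are above $L$: points $a\in A$, $b\in B$, and possibly a third point $e$. It suffices to find $z\in Q$ below $L$ whose segments to these points avoid $\sigma$.

Let $R_\pm=\{(\pm(1+\lambda),-\lambda):\lambda>0\}\subset Q$. A point of $S$ above $L$ sees all of $R_+$ if it satisfies $y\ge1-x$, and all of $R_-$ if it satisfies $y\ge1+x$. The points $a$ and $b$ satisfy both inequalities. So we are done unless $e=(e_1,e_2)$ exists and satisfies neither, in which case $0<e_2<1$.

For $\xi\in\{0,\pm\frac12\}$, the line from $e$ through $(\xi,0)\in P$ continues below $L$ as the half-line
\[
\{(\xi+\mu\lambda,-\lambda):\lambda>0\},\qquad \mu=(\xi-e_1)/e_2 .
\]
The three values of $\mu$ are more than $\frac12$ apart, so one of them lies outside $[-1,-\frac12]\cup[\frac12,1]$. If $|\mu|>1$, the half-line meets $R_+\cup R_-$, and we are done. If $|\mu|<\frac12$, it contains a point $z=(x,-\lambda)\in Q$ with $|x|\le\lambda/2-1$. Write $a=(s,s+1)$ with $s>3$. Then $[a,z]$ crosses $L$ at abscissa
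\[
\frac{\lambda s+(s+1)x}{\lambda+s+1}\ \ge\ \frac{s+1+\lambda(s-1)/2}{\lambda+s+1}\ \ge\ 1 .
\]
Symmetrically, $[b,z]$ crosses $L$ at abscissa at most $-1$. Hence $z$ is a viewer.
\end{proof}

\subsection{Admissible half-planes}

For the rest of the section we assume that $S\subset\R^2$ is semialgebraic and $8$-starlike, but not finitely starlike. We say that points of $S$ \emph{exclude} a set if they have no viewer in that set. We shall reach a contradiction by finding at most eight points that exclude the plane.

We use the following standard facts~\cite{vdD}. Sets defined from $S$ by first-order formulas, such as the set of viewers of a point, are semialgebraic. A semialgebraic subset of a line is a finite union of points and intervals. A semialgebraic set of dimension at most one, such as $\partial S$, is a finite union of points and $C^1$ arcs.

Compactify the plane to a closed disc $\Omega$ by adding a point at infinity for each oriented direction, so that every line has two \emph{ends}. From now on, bars denote closures in $\Omega$. Central projection identifies $\Omega$ with a closed hemisphere, and the closure of a half-plane with the intersection of $\Omega$ and another closed hemisphere.

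\begin{observation}\label{obs:germ}
Any single point is excluded by one point of $S$. If $\rho$ is a line or an open half-line, and $e\in\Omega$ is one of its two endpoints, then one point of $S$ excludes all points of $\rho$ sufficiently near $e$.
\end{observation}

Indeed, $S$ is not starshaped, which gives the first assertion. Each point of $S$ sees either all or none of the points of $\rho$ sufficiently near $e$. If the first alternative always held, $S$ would be finitely starlike.

\medskip
By $C^1$ cell decomposition, there is a finite set $E$ with the following property. Near any $q\in\partial S\setminus E$, the boundary is a $C^1$ arc $\gamma$, and each of $\gamma$ and its two sides is either contained in $S$ or disjoint from $S$. These three parts are not all of the same kind.

Let $H$ be a closed half-plane bounded by the tangent to $\gamma$ at such a point $q$. Call the side of $\gamma$ that faces $H$ \emph{inner}, and the other side \emph{outer}. We call $H$ \emph{admissible} if
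\begin{enumerate}
\item[(i)] the inner side lies in $S$, or
\item[(ii)] $\gamma$ lies in $S$ and the outer side is disjoint from $S$.
\end{enumerate}

\begin{lemma}\label{lem:force}
Let $H_1,\dots,H_m$ be admissible, and let $C\subset\Omega$ be a compact set disjoint from $\overline{H_1}\cap\dots\cap\overline{H_m}$. Then $m$ points of $S$ exclude $C$.
\end{lemma}

\begin{proof}
By compactness, it suffices to show that for an admissible $H$ and an open set $U\supset\overline H$, some point of $S$ has all its viewers in $U$. In case (ii), take $q$ itself. In case (i), let $x_j\to q$ from the inner side, and suppose that each $x_j$ sees a point $z_j\notin U$. We may assume that $z_j\to z\notin\overline H$. For large $j$, the segment $[x_j,z_j]$ then crosses $\gamma$ near $q$ and enters the outer side. This is impossible, since $\gamma$ or the outer side is disjoint from $S$.
\end{proof}

Let $K\subset\Omega$ be the intersection of the closures of all admissible half-planes. Then $K\ne\emptyset$. Otherwise finitely many closed hemispheres, namely $\Omega$ and some that come from admissible half-planes, would have no common point. Their inner normals would then positively span $\R^3$. By Steinitz's theorem~\cite{DGK}, a set that positively spans $\R^d$ has a subset of size at most $2d$ that does so. Hence at most six of the hemispheres would have no common point, and by Lemma~\ref{lem:force} six points would exclude the plane.

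\subsection{Free rays and slits}

Fix $o\in K$. The \emph{rays} from $o$ are the open half-lines with endpoint $o$ if $o$ is finite, and the lines with end $o$ if $o$ is infinite. The space of rays is a circle in the first case and a line in the second. For $x\in\R^2\setminus\{o\}$, let $\rho_x$ be the ray containing $x$, and $\ell_x$ the line containing $\rho_x$. For $z\notin\ell_x$, let $\Delta(x,z)$ be the interior of the triangle $oxz$, which is a half-strip if $o$ is infinite. The rays that meet $\Delta(x,z)$ are said to lie \emph{between} $\rho_x$ and $\rho_z$.

A ray $\rho$ is \emph{flanked} if it meets such a triangle $\Delta$ with $\Delta\setminus\rho\subset S$. After shrinking $\Delta$, the set $\Delta\cap\rho$ is either contained in $S$ or disjoint from $S$. We call $\rho$ \emph{free} in the first case, and a \emph{slit} at $o$ in the second. The free rays form an open set. If a line $L$ contains a slit, then both closed half-planes bounded by $L$ are admissible, and so $K\subset\overline L$.

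\begin{lemma}\label{lem:triangle}
Suppose that $x\in S\setminus\{o\}$ sees a point $z\notin\ell_x$.
\begin{enumerate}
\item[(a)] All points of $\Delta(x,z)$ outside finitely many rays are in $S$. Consequently, every ray between $\rho_x$ and $\rho_z$ is flanked. If $x$ sees points on both sides of $\ell_x$, then $\rho_x$ is flanked too.
\item[(b)] Let $\rho$ be a ray on the same side of $\ell_x$ as $z$, such that all rays between $\rho_x$ and $\rho$ are free. If $\rho$ is free or $\rho=\rho_z$, then $[x,w)\subset S$ for all $w\in\rho$ sufficiently near $o$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Call a ray \emph{exceptional} if it meets $E$, or is tangent to $\partial S$ at a point outside $E$. The points of tangency form finitely many points and $C^1$ arcs, and $\rho_q$ is constant as $q$ moves along such an arc. So there are finitely many exceptional rays.

It suffices to show that $[u,o)\subset S$ whenever $u\in S$ lies on a non-exceptional ray, and to apply this to the points $u\in[x,z]$. Suppose not, and let $q$ be the first point of $[u,o)$ in the closure of $[u,o)\setminus S$. Then $q\in\partial S\setminus E$, and the ray crosses $\partial S$ transversally at $q$. Let $H$ be the closed half-plane bounded by the tangent at $q$ for which $o\notin\overline H$. If $q\ne u$, then $H$ satisfies (i). If $q=u$, then $H$ satisfies (ii). Both contradict $o\in K$.

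(b) Choose a ray $\rho_1$ that lies between $\rho_x$ and $\rho$, and also between $\rho_x$ and $\rho_z$. Take it so close to $\rho_x$ that neither $\rho_1$ nor any ray between $\rho_x$ and $\rho_1$ is exceptional. Consider the closed arc of rays from $\rho_1$ to $\rho$. By compactness, $S$ contains all points sufficiently near $o$ on the rays of this arc, except perhaps those on $\rho$. Here we use that the rays are free and, if $\rho=\rho_z$, we use (a) for the rays near $\rho$.

As $w\to o$ along $\rho$, the segment $[x,w]$ crosses $\rho_1$ at a point $w_1\to o$. So $[w_1,w)\subset S$ for $w$ near $o$. Also, $(x,w_1]$ lies in $\Delta(x,z)$ and meets no exceptional ray, so it is contained in $S$.
\end{proof}

For $x\in S\setminus\{o\}$, let $B(x)$ be the set of free rays $\rho\not\subset\ell_x$ such that $x$ sees some point on the same side of $\ell_x$ as $\rho$, and all rays between $\rho_x$ and $\rho$ are free. This is an open set of rays. By Lemma~\ref{lem:triangle}(b), $x$ sees all points near $o$ on each ray of $B(x)$. If $o\in S$, then $o$ sees all points near $o$ on each free ray. Since $S$ is not finitely starlike, we conclude that
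\begin{equation}\label{eq:empty}
\text{some finitely many of the sets $B(x)$ have no common ray.}
\end{equation}

\begin{lemma}\label{lem:block}
Suppose that $o$ is finite, $\rho$ is a slit at $o$, and $\rho'$ is a ray from $o$ not collinear with $\rho$. Then one point of $S$ excludes an open angle with apex $o$ that contains $\rho'$.
\end{lemma}

\begin{proof}
Choose coordinates in which $o=0$, the slit $\rho$ is the positive first axis, and $\rho'$ lies in the angle $\{z:|z_1|<Cz_2\}$. For some $r>0$, the set $S$ misses $(0,2r)\times\{0\}$ and contains $x=(r,-\delta)$ for all small $\delta>0$. Take $\delta<r/C$. The segment from $x$ to a point $z$ of the angle crosses the axis at abscissa $(rz_2+\delta z_1)/(z_2+\delta)$, which lies in $(0,2r)$.
\end{proof}

\begin{lemma}\label{lem:line}
Every line $M$ is excluded by at most three points of $S$.
\end{lemma}

\begin{proof}
Let $J=S\cap M$. If $J$ is disconnected, take two points from different components. So assume that $J$ is non-empty and connected.

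Suppose that some admissible half-plane misses $M$. By Observation~\ref{obs:germ}, two points exclude all of $M$ except a compact segment, and by Lemma~\ref{lem:force} a third point excludes that segment. So assume that every admissible $H$ meets $M$. Then $\overline H\cap\overline M$ is a closed interval in $\overline M$. If $K\cap\overline J=\emptyset$, then by Helly's theorem for intervals, two of these intervals have no common point in $\overline J$, and two points exclude $M$ by Lemma~\ref{lem:force}.

We are left with the case that there is a point $o\in K\cap\overline J$. Suppose that a slit at $o$ is not contained in $M$. Then $o$ is finite, since otherwise the slit is parallel to $M$ and bounds an admissible half-plane that misses $M$. By Lemma~\ref{lem:block}, two points exclude $M\setminus\{o\}$, and a third excludes $o$.

Finally, suppose that all slits at $o$ lie in $M$. It suffices to exclude, by a single point, each of the at most two rays $\rho\subset M$ from $o$ that meet $J$; one more point excludes $o$. Let $x$ exclude the points of $\rho$ near $o$. These points lie in $J$, so $x\notin M$. If $x$ saw a point $z\in\rho$, the rays between $\rho_x$ and $\rho$ would be flanked, and hence free. By Lemma~\ref{lem:triangle}(b), $x$ would then see the points of $\rho$ near $o$. So $x$ excludes $\rho$.
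\end{proof}

\begin{lemma}\label{lem:slit}
There is a slit at every point $o\in K$.
\end{lemma}

\begin{proof}
Suppose that there is none at $o$, so that every flanked ray is free. We shall contradict~\eqref{eq:empty}.

We first show that any two sets $B(x),B(y)$ intersect. By Lemma~\ref{lem:line}, six points exclude $\ell_x\cup\ell_y$. As $S$ is $8$-starlike, $x$ and $y$ have a common viewer $z\notin\ell_x\cup\ell_y$. By Lemma~\ref{lem:triangle}(a), all rays between $\rho_x$ and $\rho_z$ are in $B(x)$, and likewise for $y$. If $x$ and $y$ are on the same side of $\ell_z$, the rays close to $\rho_z$ on that side belong to both sets. Otherwise $\rho_z$ is flanked, hence free, and it belongs to both sets.

If $x$ sees points on only one side of $\ell_x$, then $B(x)$ is an open arc of free rays. If it sees points on both sides, then $\rho_x$ is free, and $B(x)\cup\{\rho_x\}$ is an open arc of free rays.

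\medskip\noindent\emph{Case 1: $o$ is infinite, or some ray is not free.} These arcs are then pairwise intersecting open intervals in a line. Any finitely many of them share an open interval, and deleting the finitely many rays $\rho_x$ does not exhaust it. This contradicts~\eqref{eq:empty}.

\medskip\noindent\emph{Case 2: $o$ is finite and all rays are free.} If $x$ sees points on both sides of $\ell_x$, then $B(x)$ omits only two rays. Otherwise $B(x)$ consists of all rays in an open half-plane $h_x$, and all viewers of $x$ lie in its closure. By~\eqref{eq:empty}, finitely many of the $h_x$ have empty intersection. By Helly's theorem, at most three of them do. The viewers of the corresponding points lie in a convex set with empty interior, hence on a line. By Lemma~\ref{lem:line}, six points then exclude the plane, a contradiction.
\end{proof}

\subsection{Eight points that exclude the plane}

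\noindent\textbf{Step 1: $K$ contains a finite point.}
Suppose not. By Lemma~\ref{lem:slit}, some line $L$ contains a slit, and $K$ consists of one or both ends of $L$.

Each end $e$ of $L$ has an open neighborhood in $\Omega$ that is excluded by at most two points. If $e\notin K$, this follows from Lemma~\ref{lem:force}. If $e\in K$, there is a slit at $e$. In suitable coordinates, $e$ is the direction $(1,0)$, and $S$ misses $(0,\infty)\times\{0\}$ but contains the points $(1,\pm\delta)$ for some $\delta>0$. These two points exclude the half-plane $\{z:z_1>0\}$.

Let $U$ be the union of the two neighborhoods. Then $\overline L\setminus U$ lies in a compact segment of $L$, which misses $K$. By Helly's theorem for intervals, two admissible half-planes have no common point on this segment. Apply Lemma~\ref{lem:force} to them and to the two half-planes bounded by $L$. It gives four points that exclude $\Omega\setminus U$. Altogether, eight points exclude the plane, a contradiction.

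\medskip\noindent\textbf{Step 2: An interval with finitely many gates.}
Let $o\in K$ be finite, and let $L$ be the line of a slit at $o$. We take $L$ to be the first coordinate axis and identify it with $\R$. Call a point of $L$ a \emph{gate} if it sees a point above $L$ and a point below $L$. The set $Z$ of gates is a finite union of points and intervals.

The interval $K\cap L$ misses the interior of $Z$ in $L$. Indeed, suppose that $o'\in K$ lies in this interior. The slit at $o'$ is then on a line $L'\ne L$, so $K\subset\overline L\cap\overline{L'}=\{o'\}$. Thus $o'=o$, which is impossible because $o$ is an endpoint of an interval of $L$ that misses $S$.

Let $[p,q]$ be the component of $L\setminus\operatorname{int}Z$ that contains $K\cap L$, where $p=-\infty$ and $q=\infty$ are allowed. It contains only finitely many gates. It also contains an initial piece of the slit at $o$. If $p$ is finite, all points slightly to the left of $p$ are gates, and similarly for $q$.

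\medskip\noindent\textbf{Step 3: Guarding the ends of the interval.}

\begin{claim}\label{cl:guard}
If $p$ is finite, then one point of $S$ excludes the angle $\{z:|z_2|<\eta(p-z_1)\}$ for some $\eta>0$. The symmetric statement holds for $q$.
\end{claim}

\begin{proof}
If $p\notin K$, some admissible half-plane $H$ omits $p$, while it contains $o>p$. For small $\eta$, the closure of the angle is disjoint from $\overline H$, and Lemma~\ref{lem:force} applies.

Let $p\in K$, and consider rays and the sets $B(x)$ with respect to $p$. Let $\rho$ be the ray from $p$ to the left. Suppose that the claim fails, so that every $x\in S$ sees points on rays arbitrarily close to $\rho$. By Lemma~\ref{lem:block}, every slit at $p$ lies in $L$. Hence every flanked ray not contained in $L$ is free. The points of $\rho$ near $p$ are gates, so $\rho$ is free as well, by Lemma~\ref{lem:triangle}(a).

Let $x\in S\setminus L$. By Lemma~\ref{lem:triangle}(a), all rays between $\rho_x$ and $\rho$ are flanked, hence free. So $B(x)$ contains $\rho$, and therefore all rays close to $\rho$.

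Next consider the points of $S\cap L$. If one of them saw no point above $L$ and one saw no point below $L$, then these points, together with three that exclude $L$, would exclude the plane. So we may assume that each $x\in S\cap L$ sees a point $z$ above $L$. If $x<p$, then $B(x)$ contains all rays slightly above $\rho$, since they are free. The same holds if $x>p$, because then every ray above $L$ is free. Indeed, the rays between $\rho_x$ and $\rho_z$ are flanked, so are those between $\rho_z$ and $\rho$, and so is $\rho_z$, since $z$ sees points on both sides of $\ell_z$.

Thus every $B(x)$ contains all rays slightly above $\rho$. This contradicts~\eqref{eq:empty}.
\end{proof}

\noindent\textbf{Step 4: Counting.}
If $p$ and $q$ are both finite, then $S\cap L$ is disconnected, so two points exclude $L$. Two more exclude the angles of Claim~\ref{cl:guard}. If at most one of $p,q$ is finite, there is at most one angle, and three points exclude $L$ by Lemma~\ref{lem:line}. In either case, at most four points exclude $L$ and the angles.

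Choose a segment $[m,m+\varepsilon]\subset(p,q)$ in the initial piece of the slit at $o$, with $\varepsilon>0$ smaller than the distance between any two gates in $[p,q]$. For small $\delta>0$, the four points
\[
(m,\pm\delta),\qquad(m+\varepsilon,\pm\delta)
\]
belong to $S$. Let $z\notin L$ be a viewer of them, say above $L$. The segments from $z$ to the two lower points cross $L$ at two distinct gates that are less than $\varepsilon$ apart. So one of these gates lies outside $[p,q]$. If it is to the left of $p$, then
\[
0<z_2<\frac{\delta}{m-p}\,(p-z_1).
\]
For $\delta$ small, this puts $z$ in the excluded angle at $p$. If the gate is to the right of $q$, then $z$ lies in the excluded angle at $q$ in the same way.

Hence at most $4+4=8$ points exclude the plane. This contradiction completes the proof of Theorem~\ref{thm:eight}. \qed

\section{Open problems}\label{sec:problems}

The sets of Theorem~\ref{thm:closed} have curved cusps, and these are essential to the construction. We do not know whether finite Boolean combinations of half-spaces in $\R^d$ have a Krasnoselskii number when $d\ge3$. The same question remains for sets in $\R^d$, $d\ge3$, that are both open and semialgebraic.

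\end{document}
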